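\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Existence and concentration of positive solutions for a logarithmic Schr\"odinger equation under sharp conditions on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
$$
-\e^2\Delta u+V(x)u=u\log u^2\quad\mbox{in }\R^N,\qquad N\geq1,
$$
which concentrate as $\e\to0$ at a local minimum, or another stable critical point, of $V$. Away from this point the potential may be singular and need not satisfy any pointwise lower bound. We give a condition on $V$ which, except for an endpoint case, is necessary and sufficient for such solutions to exist. We then estimate it from both sides, with optimal constants, by a quadratic form inequality. For attractive Coulomb singularities we find the exact critical charge.
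\end{abstract}

\section{Introduction}

Semiclassical standing waves of nonlinear Schr\"odinger equations are described by
$$
-\e^2\Delta u+V(x)u=f(u),\quad x\in\R^N. \eqno{(S_\e)}
$$
For power-like $f$, positive solutions were found by Floer and Weinstein \cite{FW} near a nondegenerate critical point of $V$, and by Rabinowitz \cite{R} under a global condition on $V$. Del Pino and Felmer \cite{DF} obtained solutions concentrating in any bounded open set $\Lambda$ with
\begin{equation}\label{well}
V_0:=\inf_{\Lambda}V<\min_{\partial\Lambda}V,
\end{equation}
provided that $\inf_{\R^N}V>0$. One may then ask what is really required of $V$ away from the well. For $(S_\e)$ this was studied by Moroz and Van Schaftingen \cite{MVS} and by Bae and Byeon \cite{BB}, who found a threshold between existence and nonexistence.

We consider the same question for the logarithmic equation
$$
-\e^2\Delta u+V(x)u=u\log u^2\quad\mbox{in }\R^N. \eqno{(P_\e)}
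$$
Alves and de Morais Filho \cite{AM} treated $(P_\e)$ under the condition of Rabinowitz. Alves and Ji \cite{AJ} proved existence and concentration when $V$ is continuous, \eqref{well} holds, and $V_0=\inf_{\R^N}V>-1$. The most general result on wells that we know is due to Zhang and Zhang \cite{ZZ}. They assume \eqref{well} and
\begin{equation}\label{ZZ}
V\in C(\R^N),\qquad \liminf_{|x|\to\infty}|x|^{-2}V(x)>-\infty,
\end{equation}
and they also treat critical points of linking type when $V\in C^1$. Ikoma, Tanaka, Wang and Zhang \cite{ITWZ} allow finitely many singularities of at most logarithmic strength and construct solutions localized at them; see also the appendix of \cite{ZZ}. Luo and Niu \cite{LN} construct multi-peak solutions by a reduction method.

Our purpose is to replace \eqref{ZZ} by a condition which is also necessary, up to an endpoint. Throughout the paper $K\subset\R^N$ is a nonempty compact set, $d(x)=\operatorname{dist}(x,K)$, and we assume:
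\begin{itemize}
\item[$(V0)$] $V\in L^q_{loc}(\R^N)$ for some $q>\max\{1,N/2\}$, and $V$ is continuous near $K$.
\end{itemize}

\begin{definition}
A positive solution (supersolution) of $(P_\e)$ is a positive function in $H^1_{loc}(\R^N)\cap L^\infty(\R^N)$ which satisfies $(P_\e)$ (with $\geq$ in place of $=$) in the weak sense. Positive solutions $v_\e$ concentrate at $x_0$ if they have global maximum points $\eta_\e\to x_0$.
\end{definition}

\begin{definition}
The potential $V$ has a barrier at $K$ if, for every small $\e$, there is a positive supersolution $z_\e\leq1$ of $(P_\e)$, and
\begin{equation}\label{barrier}
\e^2\log z_\e^2\geq-d^2-o(1)\quad\mbox{uniformly in a fixed neighborhood of }K.
\end{equation}
The critical coupling of $V$ at $K$ is
$$
\tau^*=\sup\{\tau>0:\ \tau V\mbox{ has a barrier at }K\}\in[0,\infty]\qquad(\sup\emptyset=0).
$$
\end{definition}

Our assumptions for existence are the following.
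\begin{itemize}
\item[$(V1)$] $\tau^*>1$.
\item[$(V2)$] For $i=0$ or $i=1$, $V$ is of class $C^i$ near $K$, and for every small $s>0$, each function of class $C^1$ in $\{d<s\}$ which is sufficiently close to $V$ in the $C^i$ norm has a critical point in $\{d<s\}$.
\end{itemize}
Stability conditions like $(V2)$ go back to Li \cite{Li}. It holds with $i=0$ if $V$ is continuous in $\overline\Lambda$, \eqref{well} holds and $K=\{x\in\Lambda:V(x)=V_0\}$, and in the same way for local maxima. It holds with $i=1$ at an isolated critical point where $\nabla V$ has nonzero local degree.

\begin{theorem}\label{T1}
Assume $(V0)$--$(V2)$. There are $\e_0,c,C>0$ such that, for $\e\in(0,\e_0)$, $(P_\e)$ has a positive solution $v_\e\in H^1(\R^N)$ with the following properties. If $\eta_\e$ is any global maximum point of $v_\e$, then $d(\eta_\e)\to0$,
$$
v_\e(\eta_\e+\e y)-e^{(N+V(\eta_\e)-|y|^2)/2}\to0\quad\mbox{in }H^1(\R^N)\cap L^\infty(\R^N),
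$$
and $v_\e(x)\leq Ce^{-c|x-\eta_\e|^2/\e^2}$ in $\R^N$.
\end{theorem}

\begin{theorem}\label{T2}
Assume $(V0)$ with $K=\{x_0\}$. If $(P_\e)$ has, for all small $\e$, positive solutions which concentrate at $x_0$, then $\tau^*\geq1$.
\end{theorem}

Thus, at a stable point $x_0$, the problem with potential $\lambda V$ has a concentrating family for $0<\lambda<\tau^*$ and has none for $\lambda>\tau^*$. To estimate $\tau^*$, let $\Theta\in[0,\infty]$ be the infimum of the numbers $\theta>0$ for which there is $C_\theta$ with
\begin{equation}\label{theta}
-\int V\phi^2\leq\theta\,|\nabla\phi|_2\,|d\,\phi|_2+C_\theta\,|(1+|x|)\phi|_2^2,\qquad\forall\phi\in C_0^\infty(\R^N).
\end{equation}

\begin{theorem}\label{T3}
Assume $(V0)$. Then $\tau^*\geq1/\Theta$. If in addition $V\leq C(1+|x|^2)$, then $\tau^*\leq2/\Theta$.
\end{theorem}

In particular, Theorem \ref{T1} applies whenever $\Theta<1$. Condition \eqref{ZZ} gives $\Theta=0$, so we recover the main theorem of \cite{AJ} and the existence, concentration and decay assertions of \cite[Theorem 1]{ZZ}. We also have $\Theta=0$ if $V=\operatorname{div}X+O(1)$ with $X\in C^1$ and $X=o(|x|)$ at infinity. An example is $V=e^{|x|^2}\sin e^{|x|^2}$, for which $X=-\frac{x}{2|x|^2}\cos e^{|x|^2}$ when $|x|\geq1$.

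Theorem \ref{T3} leads to a criterion which involves only integrals over balls. Put
$$
\mu_\sigma=\sup\Big\{\frac{1}{(1+|x|)s^{N-1}}\int_{B_s(x)}V^-:\ x\in\R^N,\ 0<s\leq\frac{\sigma}{1+|x|}\Big\},\qquad \mu=\lim_{\sigma\to0}\mu_\sigma .
$$

\begin{corollary}\label{C1}
Assume $(V0)$ and $(V2)$ with $K=\{x_0\}$, and let $V\leq C(1+|x|^2)$. Consider the property that, for all small $\e$, the problem with potential $\lambda V$ has positive solutions concentrating at $x_0$. It holds for every $\lambda>0$ if and only if $\mu=0$. It holds for some $\lambda>0$ if and only if $\mu<\infty$.
\end{corollary}

The next two results show that neither constant in Theorem \ref{T3} can be improved.

\begin{theorem}\label{T4}
Let $N\geq2$ and $V=V_1-\sum_{j=1}^kZ_j|x-a_j|^{-1}$, where $Z_j>0$, the points $a_j\notin K$ are distinct, and $V_1\in L^\infty_{loc}(\R^N)$ is continuous near $K$ with $V_1\geq-C(1+|x|^2)$. Then
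$$
\tau^*=\min_j\,(N-1)\,d(a_j)/Z_j,
$$
and $\tau^*=2/\Theta$ if also $V_1\leq C(1+|x|^2)$. Suppose that $K=\{x_0\}$ satisfies $(V2)$. Then positive solutions concentrating at $x_0$ exist for all small $\e$ if
$$
Z_j<(N-1)|a_j-x_0|\quad\mbox{for all }j.
$$
They exist along no sequence $\e_n\to0$ if $Z_j>(N-1)|a_j-x_0|$ for some $j$.
\end{theorem}

\begin{theorem}\label{T5}
Let $N\geq3$, $K=\{0\}$ and $x=(x',x_N)$. Let $\kappa$ be a smooth even convex function with $\kappa=0$ in $[-1,1]$ and $\kappa(t)=|t|-2$ for $|t|\geq3$, and let
$$
V(x)=\min\{|x|^2,1\}-(N-2)\kappa(x_N)/|x'|.
$$
Then $\tau^*=1/\Theta=1/2$. For $\tau>1/2$, the problem with potential $\tau V$ has no positive solution for any $\e>0$.
\end{theorem}

We do not decide the endpoint case $\tau^*=1$. Nor do we claim that the maximum point is unique, as \cite{ZZ} does in its setting.

The proof of Theorem \ref{T1} uses the penalization idea of \cite{DF}, with a truncation level depending on $x$ as in \cite{MVS,ZZ}. Here the level is a geometric mean of a barrier and a Gaussian. It is a strict supersolution because the equation is concave in $-\log u$. We also add a function of the mass to the energy. Since the equation changes only by a constant in $V$ when $u$ is multiplied by a constant, this removes the unstable direction without changing the solutions. A reduction in the spirit of \cite{FW,Li,LN} can then be carried out by convex minimization, as in \cite{Am}, and needs only the continuity of $V$ near $K$. Barriers are built from Agmon's weighted estimates \cite{Ag} and Moser's iteration. Multiplicative inequalities like \eqref{theta}, without the weights, were characterized by Maz'ya and Verbitsky \cite{MV}. The threshold in Theorem \ref{T5} is related to the explicit solutions for $V=-|x|^2$, which exist for $\e\leq1/2$; see \cite{CS,ZZ}.

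Section 2 contains estimates for subsolutions and supersolutions. Section 3 is devoted to the modified problem. Theorem \ref{T1} is proved in Section 4 and the other results in Section 5.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $V^\pm=\max\{\pm V,0\}$.
\item $|\cdot|_p$ and $\|\cdot\|$ are the norms of $L^p$ and $H^1$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ product or a duality pairing. Functions in $H^1_0$ of a ball are extended by zero.
\item In the variable $y=x/\e$ we write $V_\e(y)=V(\e y)$, $d_\e(y)=d(\e y)$ and $Q(\phi)=\int(|\nabla\phi|^2+V_\e\phi^2)\,dy$.
\item $c$ and $C$ are positive constants, independent of $\e$ unless stated otherwise.
\end{itemize}

\section{Preliminaries}

We use the local theory of $-\Delta+W$ with $W\in L^q_{loc}$; see \cite{T}. Weak solutions are locally bounded and continuous. If $\zeta\geq0$ and $-\Delta\zeta+W\zeta\geq0$ in $B_4$, then the weak Harnack inequality $\int_{B_2}\zeta\leq C\inf_{B_1}\zeta$ holds, with $C$ depending only on $N$, $q$ and a bound for $|W|_{L^q(B_4)}$. Note also that $s\log s^2$ is decreasing in $[0,1/e]$, and that a supersolution of $(P_\e)$ remains one when multiplied by a constant in $(0,1]$.

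\begin{lemma}\label{pos}
Let $W\in L^q_{loc}(\R^N)$ and $z\in H^1_{loc}(\R^N)$, with $0\leq z\leq1$, $z\not\equiv0$ and $-\Delta z+Wz\geq z\log z^2$. Then $z$ has a positive lower bound on every ball, and
\begin{equation}\label{picone}
\int(|\nabla\phi|^2+W\phi^2)\geq\int\phi^2\log z^2\quad\mbox{for all }\phi\in H^1\mbox{ with compact support}.
\end{equation}
\end{lemma}

\begin{proof}
For $L\geq1$ put $\zeta=z+e^{-L}$. Then $z|\log z|\leq L\zeta$, so $-\Delta\zeta+(W^++2L)\zeta\geq0$. Fix $R$ with $z\not\equiv0$ in $B_R$. On balls of radius $\varrho=L^{-1/2}$ centered in $B_R$, the weak Harnack inequality holds, after scaling, with a constant independent of $L$. On one of these balls the mean value of $z$ is at least some $c>0$ independent of $L$. Any point of $B_R$ is reached from this ball by at most $C\sqrt L$ steps of length $\varrho$. Hence $\inf_{B_R}z\geq ce^{-C\sqrt L}-e^{-L}$, which is positive for large $L$. Testing with $\phi^2/z$ gives \eqref{picone} for smooth $\phi$, and the general case follows by density.
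\end{proof}

\begin{lemma}\label{lower}
Given $a>1$, $C_0>0$ and $r_0\in(0,1]$, there is $k_0$ with the following property. Let $k\geq k_0$, $\varrho>r_0$ and $W=C_0+\frac{a(a-1)}2|y|^2$. Let $z\in H^1(B_\varrho)$ be bounded and nonnegative, with $-\Delta z+Wz\geq z\log z^2$ in $B_\varrho$ and $z\geq e^{-k^2/2}$ in $B_{r_0}$. Then
$$
z(y)\geq e^{-a(|y|+k)^2/2}-e^{-a(\varrho+k)^2/2}\quad\mbox{in }B_\varrho.
$$
\end{lemma}

\begin{proof}
Put $p=|y|+k$ and $g=e^{-ap^2/2}$. If $k_0$ is large, then $g\leq1/e$ and, for $|y|\geq r_0$,
$$
-\frac{\Delta g}{g}+W\leq a+\frac{a(N-1)}{r_0}p-a^2p^2+C_0+\frac{a(a-1)}2p^2\leq-ap^2=\log g^2.
$$
So $h=g-e^{-a(\varrho+k)^2/2}$ satisfies $-\Delta h+Wh\leq g\log g^2\leq h\log h^2$ in $B_\varrho\setminus B_{r_0}$. The function $(h-z)^+$ vanishes in $B_{r_0}$ and on $\partial B_\varrho$, and $h\log h^2\leq z\log z^2$ where $h>z$. Testing the difference of the two inequalities with $(h-z)^+$ gives $h\leq z$.
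\end{proof}

\begin{corollary}\label{gauss}
Let $\e\to0$, possibly along a sequence, and let $z_\e$ be positive supersolutions of $(P_\e)$. Suppose that $z_\e\geq e^{-o(1)/\e^2}$ in $B_{r_0\e}(\xi_\e)$, where $r_0>0$ is fixed and $(\xi_\e)$ is bounded.

\noindent(a) If $V\leq C$ in $B_{2R}(\xi_\e)$, then $\e^2\log z_\e^2\geq-|x-\xi_\e|^2-o(1)$ in $B_R(\xi_\e)$.

\noindent(b) If $V\leq C(1+|x|^2)$ and $a>1$, then $\e^2\log z_\e^2\geq-a(|x-\xi_\e|+o(1))^2$ in $\R^N$ for small $\e$.

\noindent The errors are uniform in $x$, and they are uniform in $\xi_\e$ if the hypotheses are.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lower} to $z_\e(\xi_\e+\e y)$ with $k=o(1/\e)$. For (a), take $\varrho=2R/\e$ and note that $a>1$ is arbitrary. For (b), let $\varrho\to\infty$.
\end{proof}

\begin{lemma}\label{upper}
Given $a\in(0,1)$ and $C_0>0$, there is $\delta_a\in(0,1)$ with the following property. If $\varrho\geq1$, $u\in H^1(B_\varrho)$ is continuous, $0\leq u\leq\delta_a$ and $-\Delta u\leq u(\log u^2+C_0)$ in $B_\varrho$, then $u(0)\leq e^{-a(\varrho-1)^2/2}$.
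\end{lemma}

\begin{proof}
Put $p=(\varrho-\sqrt{1+|y|^2})^+$ and $g=\delta_ae^{-ap^2/2}$. For small $\delta_a$,
$$
-\Delta g/g\geq-aNp-a^2p^2\geq\log\delta_a^2-ap^2+C_0=\log g^2+C_0,
$$
and $s(\log s^2+C_0)$ is decreasing in $[0,\delta_a]$. Since $g=\delta_a$ near $\partial B_\varrho$, testing with $(u-g)^+$ gives $u\leq g$.
\end{proof}

\begin{lemma}\label{moser}
Let $P\geq1$ and $W\in L^q(B_1)$ satisfy $-\int W\psi^2\leq P|\nabla\psi|_2|\psi|_2+P^2|\psi|_2^2$ for all $\psi\in H_0^1(B_1)$. If $z\in H^1(B_1)$ is continuous, $z\geq0$ and $-\Delta z+Wz\leq0$, then $z(0)\leq C_NP^{N+1}|z|_{L^2(B_1)}$.
\end{lemma}

\begin{proof}
Let $j\geq1$, let $\zeta$ be a cut-off function and put $\psi=\zeta z^j$. Testing with $j\zeta^2z^{2j-1}$ gives $|\nabla\psi|_2^2\leq|z^j\nabla\zeta|_2^2-j\int W\psi^2$. Therefore
$$
|\nabla\psi|_2^2\leq2|z^j\nabla\zeta|_2^2+3j^2P^2|\psi|_2^2 .
$$
Take $\gamma=1+1/N$, $j=\gamma^i$ and $r_i=\frac12+2^{-i-1}$. The Sobolev inequality yields
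$$
|z|_{L^{2\gamma^{i+1}}(B_{r_{i+1}})}\leq(C2^iP)^{\gamma^{-i}}|z|_{L^{2\gamma^i}(B_{r_i})}.
$$
We conclude by iteration, since $\sum_{i\geq0}\gamma^{-i}=N+1$.
\end{proof}

The last lemma concerns the harmonic oscillator. Let $G(y)=\pi^{-N/4}e^{-|y|^2/2}$, $e_0=G$ and $e_j=\sqrt2\,y_jG$ for $1\leq j\leq N$.

\begin{lemma}\label{osc}
There are $R\geq2$ and $c>0$ such that, for all $\phi\in H^1(\R^N)$,
$$
H_R(\phi):=\int\big(|\nabla\phi|^2+(\min\{|y|,R\}^2-N-2)\phi^2\big)+4\langle\phi,e_0\rangle^2+2\sum_{j=1}^N\langle\phi,e_j\rangle^2\geq c\|\phi\|^2.
$$
\end{lemma}

\begin{proof}
The eigenvalues of $-\Delta+|y|^2$ are $N,N+2,N+4,\dots$. The first two eigenspaces have the orthonormal bases $\{e_0\}$ and $\{e_1,\dots,e_N\}$. Hence $H_\infty(\phi)\geq2|\phi|_2^2$. Suppose that $R_n\to\infty$, $|\phi_n|_2=1$ and $H_{R_n}(\phi_n)\leq1$. Then $(\phi_n)$ is bounded in $H^1$ and $(\phi_n^2)$ is tight. A subsequence converges in $L^2$ to some $\phi$ with $|\phi|_2=1$ and $H_\infty(\phi)\leq1$, which is impossible. Thus $H_R(\phi)\geq|\phi|_2^2$ for some $R\geq2$. Combine this with $H_R(\phi)\geq|\nabla\phi|_2^2-(N+2)|\phi|_2^2$.
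\end{proof}

\section{The modified problem}

In this section $(V0)$ and $(V1)$ hold, $\e$ is small, and we work in the variable $y=x/\e$. Fix $\tau>1$ and a barrier $(z_\e)$ for $\tau V$, and put $t=1/\tau$. Fix $r>0$ such that $V$ is continuous near $\{d\leq4r\}$ and \eqref{barrier} holds on this set. If $V$ is of class $C^1$ near $K$, we take $r$ so small that it is of class $C^1$ near $\{d\leq4r\}$. Choose $\nu_0\in(0,1/4]$ with $\nu_0(1+|x|^2)\leq r^2/4$ in $\{d\leq r\}$, and define
$$
b(y)=z_\e(\e y)^t\,e^{-\nu(\e^{-2}+|y|^2)},\qquad\nu=(1-t)\nu_0 .
$$
By Lemma \ref{pos}, $\log b\in H^1_{loc}\cap L^\infty_{loc}$.

\begin{lemma}\label{b}
We have

\noindent(i) $-\Delta b+V_\e b\geq b\log b^2+\nu\e^{-2}b$ in $\R^N$;

\noindent(ii) $Q(\phi)-\int\phi^2\log b^2\geq(1-t)|\nabla\phi|_2^2+\nu\e^{-2}|\phi|_2^2$ for $\phi\in H^1$ with compact support;

\noindent(iii) $\e^2\log b^2\geq-\frac{1+t}2r^2-o(1)$ in $\{d_\e\leq r\}$.
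\end{lemma}

\begin{proof}
The operator $T(w)=\Delta w-|\nabla w|^2+2w$ is concave. The function $w_1=-\log z_\e(\e\,\cdot)$ satisfies $T(w_1)+\tau V_\e\geq0$, and $w_0=\nu_0(\e^{-2}+|y|^2)$ satisfies $T(w_0)\geq\nu_0\e^{-2}$. Since $-\log b=tw_1+(1-t)w_0$, we get $T(-\log b)+V_\e\geq\nu\e^{-2}$, which is (i). For (ii), multiply \eqref{picone}, written for $W=\tau V_\e$, by $t$. Finally, (iii) follows from \eqref{barrier} and the choice of $\nu_0$.
\end{proof}

Choose $a\in(0,1)$ and $r_1\in(0,r/5)$ such that
\begin{equation}\label{slack}
a(r-4r_1)^2>\tfrac{1+t}2\,r^2,
\end{equation}
and let $\mathcal O=\{d<r_1\}$. For $\xi\in\mathcal O$ we write $\tilde y=y-\xi/\e$ and
$$
m_\xi=\pi^{-N/2}e^{-N-V(\xi)},\qquad U_\xi(y)=\sqrt{m_\xi}\,G(\tilde y),\qquad e_{j,\xi}(y)=e_j(\tilde y).
$$
A direct computation gives
\begin{equation}\label{U}
V(\xi)+2\log m_\xi-\log U_\xi^2=|\tilde y|^2-N=\Delta U_\xi/U_\xi .
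\end{equation}
With $R$ from Lemma \ref{osc}, fix $M>0$ and $A$ such that, for all $\xi\in\mathcal O$,
$$
M\geq1+\log U_\xi^2,\qquad A\geq R^2+\max_{\{d\leq4r\}}|V|+2|\log m_\xi|.
$$
Put $\beta=M$ in $\{d_\e<r\}$ and $\beta=\log b^2$ in $\{d_\e\geq r\}$. The penalized nonlinearity is
$$
f(y,s)=\begin{cases}s\min\{\log s^2,\beta(y)\},&s>0,\\ s\min\{-A,\beta(y)\},&s\leq0,\end{cases}
\qquad F(y,s)=\int_0^sf(y,\sigma)\,d\sigma .
$$
Let $D=B_{n/\e}$, where $n$ is any integer with $\{d\leq4r\}\subset B_n$. For $u\in H^1_0(D)\setminus\{0\}$ write $m(u)=|u|_2^2$ and
$$
I_\xi(u)=\frac12Q(u)-\int F(y,u)+m(u)\log m(u)-m(u)+\sum_{j=1}^N\langle u,e_{j,\xi}\rangle^2 .
$$
Since $\beta$ is bounded in $D$, this functional is of class $C^1$. Its critical points solve
\begin{equation}\label{mod}
-\Delta u+(V_\e+2\log m(u))u=f(y,u)-2\sum_{j=1}^Nc_je_{j,\xi}\ \mbox{ in }D,\qquad c_j=\langle u,e_{j,\xi}\rangle .
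\end{equation}
If all $c_j$ vanish and $f(y,u)=u\log u^2$, then $v=u/m(u)$ solves $-\Delta v+V_\e v=v\log v^2$ in $D$.

\emph{Unless stated otherwise, all constants and all errors $o(1)$ as $\e\to0$ in this section are uniform in $\xi\in\mathcal O$ and in $n$.}

\begin{lemma}\label{convex}
There are $\delta,c_0>0$ such that, for small $\e$,
$$
\langle I_\xi'(u)-I_\xi'(v),u-v\rangle\geq c_0\|u-v\|^2
$$
for all $u,v$ in $\mathcal B_\xi=\{u\in H^1_0(D):|u-U_\xi|_2\leq\delta\}$.
\end{lemma}

\begin{proof}
Let $\ell(s)=\min\{M,\max\{-A,\log s^2\}\}$ for $s>0$ and $\ell(s)=-A$ for $s\leq0$. This function is bounded, Lipschitz and nondecreasing. The function $f(y,\cdot)$ is locally absolutely continuous, and $\partial_sf\leq\min\{\ell(s),\beta\}+2$. With $\phi=u-v$ and $w=\max\{u,v\}$, we therefore have
$$
(f(y,u)-f(y,v))\phi\leq(\min\{\ell(w),\beta\}+2)\phi^2.
$$
The second derivative of $m\log m-m$ at $\bar u\in\mathcal B_\xi$ in the direction $\phi$ is $2\log m(\bar u)|\phi|_2^2+4\langle\bar u,\phi\rangle^2/m(\bar u)$. Hence, for small $\delta$,
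\begin{equation}\label{hess}
\begin{split}
\langle I_\xi'(u)-I_\xi'(v),\phi\rangle\geq{}&Q(\phi)+\int\big(2\log m_\xi-\min\{\ell(w),\beta\}-2\big)\phi^2\\
&+4\langle\phi,e_{0,\xi}\rangle^2+2\sum_{j=1}^N\langle\phi,e_{j,\xi}\rangle^2-C\delta|\phi|_2^2 .
\end{split}
\end{equation}
Take Lipschitz functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_2=0$ in $\{d\leq r\}$ and $\chi_1=0$ in $\{d\geq2r\}$. Put $\phi_i=\chi_i(\e y)\phi$. Then
\begin{equation}\label{IMS}
Q(\phi)\geq Q(\phi_1)+Q(\phi_2)-C\e^2|\phi|_2^2,\qquad\|\phi\|^2\leq\|\phi_1\|^2+\|\phi_2\|^2,
\end{equation}
and $\langle\phi,e_{j,\xi}\rangle=\langle\phi_1,e_{j,\xi}\rangle+o(1)|\phi|_2$. By Lemma \ref{b}(ii), for small $\e$,
\begin{equation}\label{out}
Q(\phi_2)+\int(2\log m_\xi-\beta-2)\phi_2^2\geq(1-t)\|\phi_2\|^2 .
\end{equation}
In $\{d_\e\leq2r\}$ we have
$$
V_\e+2\log m_\xi-\ell(U_\xi)\geq\min\{|\tilde y|,R\}^2-N-o(1).
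$$
Indeed, where $\ell(U_\xi)=-A$ this follows from the choice of $A$. Elsewhere $\ell(U_\xi)=\log U_\xi^2$ and $|\tilde y|\leq C$, so it follows from \eqref{U} and the uniform continuity of $V$.

Finally, $h=\ell(w)-\ell(U_\xi)$ satisfies $|h|_2\leq C\delta$ and $|h|_\infty\leq C$. Thus
$$
\int|h|\phi_1^2\leq|h|_{N+1}|\phi_1|^2_{2+2/N}\leq C\delta^{2/(N+1)}\|\phi\|^2 .
$$
By Lemma \ref{osc}, the right side of \eqref{hess} is at least
$$
c\|\phi_1\|^2+(1-t)\|\phi_2\|^2-\big(C\delta^{2/(N+1)}+o(1)\big)\|\phi\|^2 .
$$
It remains to fix $\delta$ small.
\end{proof}

Fix $\chi\in C_0^\infty(\{d<r\})$ with $0\leq\chi\leq1$ and $\chi=1$ in $\{d\leq r/2\}$, and write $\chi_\e(y)=\chi(\e y)$.

\begin{lemma}\label{red}
For small $\e$, $I_\xi$ has a unique minimizer $u_\xi$ in $\mathcal B_\xi$. It solves \eqref{mod}, and $\|u_\xi-U_\xi\|=o(1)$. The function $\Psi(\xi)=I_\xi(u_\xi)$ belongs to $C^1(\mathcal O)$ and satisfies $\Psi(\xi)=-m_\xi/2+o(1)$. If $\nabla\Psi(\xi)=0$, then $c_1=\dots=c_N=0$.
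\end{lemma}

\begin{proof}
Let $\tilde U=\chi_\e U_\xi\in\mathcal B_\xi$. We have $\chi_\e=1$ for $|\tilde y|\leq r/(4\e)$, and $f(y,\tilde U)=\tilde U\log\tilde U^2$. By \eqref{U}, $I_\xi'(\tilde U)$ is represented by $(V_\e-V(\xi))\tilde U$ plus a function whose $L^2$ norm is exponentially small. Hence $\|I_\xi'(\tilde U)\|=o(1)$. Multiplying \eqref{U} by $U_\xi^2$ and integrating, we also find $I_\xi(\tilde U)=-m_\xi/2+o(1)$.

By Lemma \ref{convex}, $I_\xi$ is strictly convex and coercive on the closed convex set $\mathcal B_\xi$. So it has a unique minimizer $u_\xi$, and $\langle I_\xi'(u_\xi),u_\xi-\tilde U\rangle\leq0$. Lemma \ref{convex} then gives
\begin{equation}\label{close}
c_0\|u_\xi-\tilde U\|\leq\|I_\xi'(\tilde U)\|=o(1).
\end{equation}
Thus $|u_\xi-U_\xi|_2<\delta/2$ and $I_\xi'(u_\xi)=0$. By convexity, $I_\xi(\tilde U)\geq\Psi(\xi)\geq I_\xi(\tilde U)-o(1)$.

Now fix $\e$ and $n$. For $\xi'$ near $\xi$, both $u_\xi$ and $u_{\xi'}$ lie in $\mathcal B_\xi\cap\mathcal B_{\xi'}$. Lemma \ref{convex} gives $c_0\|u_{\xi'}-u_\xi\|\leq\|(I'_\xi-I'_{\xi'})(u_{\xi'})\|$, so $\xi\mapsto u_\xi$ is continuous. Moreover,
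$$
(I_{\xi'}-I_\xi)(u_{\xi'})\leq\Psi(\xi')-\Psi(\xi)\leq(I_{\xi'}-I_\xi)(u_\xi).
$$
Only the last term of $I_\xi$ depends on $\xi$, and it does so smoothly. Hence $\Psi\in C^1(\mathcal O)$ and
\begin{equation}\label{grad}
\e\,\partial_i\Psi(\xi)=2\sum_j\mathcal M_{ij}c_j,\qquad\mathcal M_{ij}=\int e_{j,\xi}\,\partial_iu_\xi=-\sqrt{m_\xi/2}\,\delta_{ij}+o(1).
\end{equation}
The matrix $\mathcal M$ is invertible for small $\e$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{C1conv}
The function $\Phi=-\log(-2\Psi)-N-\frac N2\log\pi$ converges to $V$ uniformly in $\mathcal O$. If $V$ is of class $C^1$ near $K$, then also $\nabla\Phi\to\nabla V$ uniformly in $\mathcal O$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{red}. Let $V$ be of class $C^1$ and write $u=u_\xi$. Now $\|I'_\xi(\tilde U)\|=O(\e)$, so $\|u-U_\xi\|=O(\e)$ by \eqref{close}. In $\{d_\e<r\}$ the function $f$ does not depend on $y$, and $u\in H^2_{loc}$. Multiplying \eqref{mod} by $\chi_\e\partial_iu$ and integrating by parts, we obtain
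$$
2\sum_jc_j\int\chi_\e e_{j,\xi}\,\partial_iu=\frac\e2\int\chi_\e\,(\partial_iV)(\e y)\,u^2+O(\e)\int_E\big(|\nabla u|^2+u^2+|F(y,u)|\big),
$$
where $E=\{r/2\leq d_\e<r\}$. We have $\int_E(|\nabla u|^2+u^2)=O(\e^2)$ and $|E|=O(\e^{-N})$. Treating the cases $|s|\leq\e^{N+1}$ and $|s|>\e^{N+1}$ separately, we see that $|F(y,s)|\leq Cs^2\log(1/\e)+C\e^{N+1}$ in $E$. So the last integral is $o(1)$, and
$$
2(\mathcal M+o(1))(c_1,\dots,c_N)^T=\tfrac\e2\big(m_\xi\nabla V(\xi)+o(1)\big).
$$
By \eqref{grad}, $\nabla\Psi=\frac12m_\xi\nabla V+o(1)$. Hence $\nabla\Phi=-\nabla\Psi/\Psi=\nabla V+o(1)$.
\end{proof}

\begin{lemma}\label{true}
Let $\e$ be small, $\nabla\Psi(\xi)=0$ and $u=u_\xi$. Then $u\geq0$, $f(y,u)=u\log u^2$, $|u-U_\xi|_\infty=o(1)$ and $u\leq Ce^{-c|\tilde y|^2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{red}, \eqref{mod} holds with all $c_j=0$, and $m:=m(u)=m_\xi+o(1)$.

\emph{Step 1: the sign.} Testing \eqref{mod} with $\phi=\min\{u,0\}$ gives
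$$
Q(\phi)+\int(2\log m-\min\{-A,\beta\})\phi^2=0.
$$
Since $V_\e+2\log m+A\geq1$ in $\{d_\e\leq2r\}$, \eqref{IMS} and \eqref{out} show that $\phi=0$.

\emph{Step 2: the region near $K$.} In $\{d_\e<4r\}$ we have $-\Delta u\leq Cu$ and $-\Delta u\leq u(\log u^2+C_0)$ for some $C_0$. Hence $u(y)\leq C|u|_{L^2(B_1(y))}$ when $d_\e(y)\leq3r$. So $u$ is bounded in this set, and it is uniformly small there when $|\tilde y|$ is large and $\e$ is small. On bounded sets of $\tilde y$, the functions $u$ and $\Delta u$ are bounded, so $u$ is uniformly Lipschitz. Since $|u-U_\xi|_2=o(1)$, we conclude that $u-U_\xi\to0$ uniformly in $\{d_\e\leq3r\}$. In particular, $\log u^2\leq M$ in $\{d_\e<r\}$.

\emph{Step 3: matching with $b$.} Let $r-r_1\leq d_\e(y)\leq r$. The ball with center $y$ and radius $(r-3r_1)/\e$ lies in $\{d_\e<2r\}$, at distance at least $r_1/\e$ from $\xi/\e$. By Step 2, $u\leq\delta_a$ in this ball for small $\e$. Lemma \ref{upper}, \eqref{slack} and Lemma \ref{b}(iii) give
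$$
\e^2\log u(y)^2\leq-a(r-4r_1)^2\leq\e^2\log b(y)^2 .
$$
Consequently the function $\psi$, equal to $(u-b)^+$ in $\{d_\e\geq r\}$ and to $0$ elsewhere, belongs to $H^1_0(D)$.

\emph{Step 4: the exterior region.} Let $\mathcal L=-\Delta+V_\e+2\log m-\log b^2$. Then $\mathcal Lb\geq0$ by Lemma \ref{b}(i), while $\mathcal Lu\leq0$ in $D\cap\{d_\e\geq r\}$ by the definition of $f$. Testing with $\psi$ gives $\langle\mathcal L\psi,\psi\rangle\leq0$, so $\psi=0$ by Lemma \ref{b}(ii). Thus
$$
u\leq b\leq e^{-\nu(\e^{-2}+|y|^2)}\leq e^{-c|\tilde y|^2}\quad\mbox{in }\{d_\e\geq r\}.
$$
Together with Step 2, this gives $f(y,u)=u\log u^2$ in $D$ and $|u-U_\xi|_\infty=o(1)$.

It remains to prove the decay at points $y$ with $d_\e(y)<r$ and $|\tilde y|$ large. For this, apply Lemma \ref{upper} in the ball with center $y$ and radius $\min\{|\tilde y|/2,r/\e\}\geq c|\tilde y|$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

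By $(V2)$ and Lemma \ref{C1conv}, for each small $s>0$ there is $\e_s>0$, independent of $n$, such that $\Phi$ has a critical point in $\{d<s\}$ when $\e<\e_s$. We can therefore choose critical points $\xi_{\e,n}$ of $\Psi$ with $\sup_nd(\xi_{\e,n})\to0$ as $\e\to0$.

Let $u_{\e,n}$ be the corresponding minimizers and $w_{\e,n}=u_{\e,n}/m(u_{\e,n})$. By Lemma \ref{true}, $w_{\e,n}$ is a nonnegative solution of $-\Delta w+V_\e w=w\log w^2$ in $B_{n/\e}$. Since $U_\xi/m_\xi=e^{(N+V(\xi)-|\tilde y|^2)/2}$, Lemmas \ref{red} and \ref{true} give, for $w=w_{\e,n}$ and $\xi=\xi_{\e,n}$,
\begin{equation}\label{final}
\big\|w-e^{(N+V(\xi)-|\tilde y|^2)/2}\big\|_{H^1\cap L^\infty}=o(1),\qquad0\leq w\leq Ce^{-c|\tilde y|^2},
\end{equation}
uniformly in $n$.

Fix $\e$ and let $n\to\infty$. Along a subsequence, $\xi_{\e,n}\to\xi_\e$, and $w_{\e,n}\to w_\e$ weakly in $H^1(\R^N)$ and almost everywhere. By dominated convergence, $w_\e$ solves the equation in $\R^N$. It satisfies \eqref{final} with $\xi=\xi_\e$, and $d(\xi_\e)\to0$. In particular $w_\e\not\equiv0$ for small $\e$. It is continuous, and it is positive by Lemma \ref{pos} applied to a small multiple of it.

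Put $v_\e(x)=w_\e(x/\e)$. By \eqref{final}, $v_\e$ attains its maximum, and every maximum point $\eta_\e$ satisfies $|\eta_\e-\xi_\e|=o(\e)$. So $\xi_\e$ may be replaced by $\eta_\e$ in \eqref{final}, and the theorem follows. \qed

\medskip
\noindent\textbf{Remark 4.1.} The Gaussian bound gives $v_\e^2\log v_\e^2\in L^1(\R^N)$. If $V^-$ grows at most polynomially, then $V^-v_\e^2\in L^1(\R^N)$. Testing with $\zeta(x/R)^2v_\e$, where $\zeta$ is a cut-off function, and letting $R\to\infty$, we then get $|V|v_\e^2\in L^1(\R^N)$. Under the hypotheses of \cite{AJ}, $v_\e$ is therefore a solution in the sense used there.

\section{Proofs of Theorems \ref{T2}--\ref{T5}}

\begin{lemma}\label{peak}
Let $V$ be bounded near $x_0$. Let $v_\e$ be positive solutions which concentrate at $x_0$ as $\e\to0$, possibly along a sequence. There are $c,C,r_0>0$ such that, for small $\e$, $v_\e\leq C$ in $\R^N$ and $v_\e\geq c$ in $B_{r_0\e}(\eta_\e)$.
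\end{lemma}

\begin{proof}
Put $L_\e=\log v_\e(\eta_\e)^2$. If $L_\e$ were smaller than the infimum of $V$ near $x_0$, then $\Delta v_\e>0$ near $\eta_\e$, against the strong maximum principle. So $L_\e\geq-C$.

Suppose that $L_\e\to\infty$ along a sequence. The functions $w=v_\e(\eta_\e+\e L_\e^{-1/2}y)/v_\e(\eta_\e)$ satisfy $0<w\leq1=w(0)$ and $-\Delta w=w+O(1/L_\e)$ on bounded sets. A subsequence converges in $C^1_{loc}$ to a nontrivial nonnegative solution of $-\Delta w=w$ in $\R^N$. Testing with the first Dirichlet eigenfunction of a large ball gives a contradiction.

Thus $|L_\e|\leq C$. Then $v_\e(\eta_\e+\e y)$ and its Laplacian are bounded in $B_2$, so its gradient is bounded in $B_1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{peak}, $z_\e=v_\e/C$ is a supersolution with $z_\e\leq1$, for a fixed $C\geq1$. By Corollary \ref{gauss}(a) with $\xi_\e=\eta_\e$, it satisfies \eqref{barrier}. So $V$ has a barrier at $\{x_0\}$.
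\end{proof}

The following lemma is our tool for constructing barriers.

\begin{lemma}\label{weight}
Assume $(V0)$. Let $\rho$ be a function with Lipschitz constant less than $1$, such that $\rho=0$ in $K$ and $\rho\geq cd$. Suppose that, for some $\theta<2$,
\begin{equation}\label{rho}
-\int V\phi^2\leq\theta\,|\nabla\phi|_2\,\big|\rho\sqrt{1-|\nabla\rho|^2}\,\phi\big|_2+C|(1+|x|)\phi|_2^2,\qquad\forall\phi\in C_0^\infty(\R^N).
\end{equation}
Then $V$ has a barrier at $K$.
\end{lemma}

\begin{proof}
Put $p(y)=\rho(\e y)/\e$ and $\omega=p\sqrt{1-|\nabla p|^2}$, so that $cp\leq\omega\leq p$. Since $1+|x|\leq C(1+\rho)$, \eqref{rho} gives
\begin{equation}\label{rho2}
-\int V_\e\psi^2\leq\theta|\nabla\psi|_2|\omega\psi|_2+C\int(1+\e^2p^2)\psi^2
\end{equation}
for $\psi\in H^1$ with compact support. As $\theta<2$, there are $\sigma\in(0,1/2)$ and $A_1>0$ such that, for small $\e$,
\begin{equation}\label{coer}
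Q(\psi)+\int(\omega^2-\sigma p^2+A_1)\psi^2\geq\sigma\|\psi\|^2 .
\end{equation}
In particular, $\mathcal L=-\Delta+V_\e+(1-\sigma)p^2+A_1$ is coercive.

Let $h$ be the characteristic function of $\{p<2\}$, so that $|h|_2\leq C\e^{-N/2}$. Let $z_n\in H_0^1(B_n)$ solve $\mathcal Lz_n=h$ in $B_n$. By coercivity, $z_n\geq0$ and $\|z_n\|\leq C\e^{-N/2}$. Test with $e^{p^2}z_n$ and put $\psi=e^{p^2/2}z_n$. Since
$$
\nabla z_n\cdot\nabla(e^{p^2}z_n)=|\nabla\psi|^2-p^2|\nabla p|^2\psi^2,
$$
the left side of \eqref{coer} equals $\int he^{p^2/2}\psi$. Hence $\|\psi\|\leq C\e^{-N/2}$. Passing to a weak limit, we obtain a continuous $z\in H^1(\R^N)$ with
$$
z\geq0,\qquad\mathcal Lz=h,\qquad|e^{p^2/2}z|_2\leq C\e^{-N/2}.
$$

If $p(y_0)\geq3$, then $-\Delta z+V_\e z\leq0$ in $B_1(y_0)$. By \eqref{rho2}, Lemma \ref{moser} applies there with $P=C(1+p(y_0))$, and
$$
z(y_0)\leq C\e^{-N/2}(1+p(y_0))^{N+1}e^{-(p(y_0)-1)^2/2}.
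$$
If $p(y_0)<3$, then $V_\e$ is bounded in $B_1(y_0)$, so $-\Delta z\leq Cz+1$ there and $z(y_0)\leq C\e^{-N/2}$. Altogether, $z\leq C\e^{-N/2}e^{-(1-\sigma)p^2/2}$.

For small $\e$, the function $\tilde z=\e^Nz$ therefore satisfies $\log\tilde z^2\leq-(1-\sigma)p^2-A_1$. Thus $\tilde z\leq1$, and $\mathcal L\tilde z\geq0$ implies $-\Delta\tilde z+V_\e\tilde z\geq\tilde z\log\tilde z^2$. For $\xi\in K$ we have $-\Delta z+Cz\geq1$ in $B_2(\xi/\e)$, whence $\tilde z\geq c\e^N$ in $B_1(\xi/\e)$. By Lemma \ref{pos} and Corollary \ref{gauss}(a), $z_\e(x)=\tilde z(x/\e)$ is a barrier.
\end{proof}

Fix $r>0$ such that $V$ is bounded in $\{d\leq2r\}$. We shall use the following observation:
\begin{equation}\label{cut}
\mbox{if \eqref{theta} holds for all $\phi$ supported in $\{d\geq r\}$, then }\Theta\leq\theta .
\end{equation}
Indeed, take a smooth $\chi$ with values in $[0,1]$, equal to $0$ in $\{d\leq r\}$ and to $1$ in $\{d\geq2r\}$. Then $-\int V\phi^2\leq-\int V(\chi\phi)^2+C|\phi|_2^2$ and $|\nabla(\chi\phi)|_2\leq|\nabla\phi|_2+C|\phi|_2$. The additional terms are absorbed by increasing $C_\theta$.

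\begin{proof}[Proof of Theorem \ref{T3}]
For $\rho=d/\sqrt2$ we have $\rho\sqrt{1-|\nabla\rho|^2}\geq d/2$. So \eqref{rho} holds for $\tau V$ whenever $\tau\Theta<1$, and Lemma \ref{weight} gives $\tau^*\geq1/\Theta$.

Now let $V\leq C(1+|x|^2)$, let $(z_\e)$ be a barrier for $\tau V$, and fix $a>1$. By \eqref{barrier}, Corollary \ref{gauss}(b) applies uniformly at all points of $K$. So there is $\e_1>0$ such that $\e^2\log z_\e^2\geq-a^2d^2$ in $\{d\geq r\}$ for all $\e\leq\e_1$. For $\phi\neq0$ supported in this set, \eqref{picone} gives
$$
-\tau\int V\phi^2\leq\e^2|\nabla\phi|_2^2+a^2\e^{-2}|d\,\phi|_2^2,\qquad0<\e\leq\e_1 .
$$
With the choice $\e^2=\min\{\e_1^2,\,a|d\,\phi|_2/|\nabla\phi|_2\}$, the right side is at most
$$
2a|\nabla\phi|_2|d\,\phi|_2+a^2\e_1^{-2}|d\,\phi|_2^2 .
$$
By \eqref{cut}, $\tau\Theta\leq2a$. Finally, let $a\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
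The critical coupling of $\lambda V$ is $\tau^*/\lambda$, and $\lambda V$ satisfies $(V2)$. By Theorems \ref{T1}--\ref{T3}, it suffices to show that $c\mu\leq\Theta\leq C\mu$.

Let $0<\sigma\leq1$ and $s\leq\sigma/(1+|x|)$. Use \eqref{theta} with $\phi=1$ in $B_s(x)$, supported in $B_{2s}(x)$, $0\leq\phi\leq1$ and $|\nabla\phi|\leq2/s$. Together with the bound on $V^+$, this gives
$$
\int_{B_s(x)}V^-\leq C\theta(1+|x|)s^{N-1}+C_\theta'(1+|x|)^2s^N .
$$
Hence $\mu_\sigma\leq C\theta+C'_\theta\sigma$, and $\mu\leq C\Theta$.

For the converse we use the trace inequality of Maz'ya and Meyers--Ziemer \cite{MZ}: if a positive measure $\gamma$ satisfies $\gamma(B_s(x))\leq Ls^{N-1}$ for all balls, then $\int|g|\,d\gamma\leq C_NL\int|\nabla g|$ for $g\in C_0^\infty(\R^N)$. Cover $\R^N$, with bounded overlap, by balls $B_{s_i}(x_i)$ with $s_i=\sigma/(8(1+|x_i|))$. Take a subordinate partition of unity $(\zeta_i)$ with $|\nabla\zeta_i|\leq C/s_i$. The restriction of $V^-dx$ to $B_{s_i}(x_i)$ satisfies the hypothesis with $L=2\mu_\sigma(1+|x_i|)$. Taking $g=\zeta_i\phi^2$ and summing, we get
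$$
\int V^-\phi^2\leq C\mu_\sigma\int(1+|x|)|\phi||\nabla\phi|+C\mu_\sigma\sigma^{-1}\int(1+|x|)^2\phi^2 .
$$
Since $1+|x|\leq Cd$ in $\{d\geq r\}$, \eqref{cut} gives $\Theta\leq C\mu_\sigma$. Now let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose first that $\tau Z_j<(N-1)d(a_j)$ for all $j$. For small $\delta>0$, let $h(s)$ be the measure of $[0,s]\setminus\bigcup_j(d(a_j)-\delta,d(a_j)+\delta)$, and put $\rho=(1-\delta)h(d)$. Then $\rho$ is admissible in Lemma \ref{weight}. In $B_\delta(a_j)$ it is a constant, not smaller than $(1-\delta)(d(a_j)-2k\delta)$. Take $\zeta_j\in C_0^\infty(B_\delta(a_j))$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ near $a_j$, and let
$$
X=\sum_j\frac{Z_j}{N-1}\,\zeta_j\,\frac{x-a_j}{|x-a_j|}.
$$
Then $-V\leq\operatorname{div}X+C(1+|x|^2)$ and $\int\phi^2\operatorname{div}X\leq2|\nabla\phi|_2|X\phi|_2$. If $\delta$ is small, the balls are disjoint and $2\tau|X|\leq\theta\rho\sqrt{1-|\nabla\rho|^2}$ for some $\theta<2$. By Lemma \ref{weight}, $\tau V$ has a barrier at $K$.

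For the converse, fix $j$ and put $\phi_\lambda=\zeta_je^{-\lambda|x-a_j|}$. As $\lambda\to\infty$, the probability measures $\phi_\lambda^2\,dx/|\phi_\lambda|_2^2$ converge to the Dirac mass at $a_j$, and
\begin{equation}\label{coul}
\frac{|\nabla\phi_\lambda|_2^2}{|\phi_\lambda|_2^2}\sim\lambda^2,\qquad-\frac{\int V\phi_\lambda^2}{|\phi_\lambda|_2^2}\sim\frac{2Z_j}{N-1}\lambda .
\end{equation}
Suppose that, along a sequence $\e\to0$, the problem with potential $\tau V$ has positive supersolutions $z_\e\leq1$ with $z_\e\geq e^{-o(1)/\e^2}$ in $B_{r_0\e}(\xi_\e)$, where $\xi_\e\to\xi$. Since $V$ is locally bounded above, Corollary \ref{gauss}(a) gives $\e^2\log z_\e^2\geq-|x-\xi|^2-o(1)$ on bounded sets. Put $\sigma=\tau Z_j/(N-1)$ and use \eqref{picone} with $\phi_\lambda$, $\lambda=\sigma/\e^2$. By \eqref{coul}, the limit inequality is $\sigma^2-2\sigma^2\geq-|a_j-\xi|^2$, that is,
$$
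\tau Z_j\leq(N-1)|a_j-\xi|.
$$
For a barrier we may take as $\xi$ a point of $K$ nearest to $a_j$. This proves the formula for $\tau^*$. For concentrating solutions we take $\tau=1$ and $\xi=x_0$, using Lemma \ref{peak}. This proves the nonexistence assertion. The existence assertion follows from Theorem \ref{T1}.

Finally, inserting $\phi_\lambda$ in \eqref{theta} gives $\Theta\geq2Z_j/((N-1)d(a_j))$ for each $j$. Thus $\tau^*\geq2/\Theta$. If $V_1\leq C(1+|x|^2)$, equality holds by Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Write $s=|x'|$ and $t=x_N$. Condition $(V0)$ holds with $N/2<q<N-1$. Since $(N-2)/s=\operatorname{div}_{x'}(x'/s)$ and $0\leq\kappa\leq|t|\leq d$, integration by parts gives $\Theta\leq2$. So $\tau^*\geq1/\Theta\geq1/2$. It remains to show that, for $\tau>1/2$ and any $\e>0$, the problem with potential $\tau V$ has no positive supersolution $z\leq1$.

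Suppose that $z$ is one. In the rest of the proof $\e$ is fixed, and constants may depend on it. For $a>0$ put
$$
S_a=\tfrac a2t^2+\tau\kappa(t)s+s^2,\qquad g_a=e^{-S_a/\e^2}.
$$
Call $a$ admissible if $z\geq cg_a$ for some $c>0$. Any number larger than an admissible one is admissible. Since $V$ is bounded above, Lemma \ref{pos} and Lemma \ref{lower}, used with exponent $3/2$ and $\varrho\to\infty$, give $z\geq ce^{-|x|^2/\e^2}$. So $2$ is admissible.

Let $\gamma=(\tau^2-\frac14)/2$. We claim that $a>0$ is admissible whenever $a+\gamma$ is. In that case, by \eqref{picone}, there is $C_1$ such that
$$
\mathcal L=-\e^2\Delta+\tau V+2\e^{-2}S_{a+\gamma}+C_1
$$
satisfies $\mathcal Lz\geq0$ and $\langle\mathcal L\phi,\phi\rangle\geq|\phi|_2^2$ for $\phi\in H^1$ with compact support. The singular terms in $\Delta S_a+\tau V$ cancel, so $\Delta S_a+\tau V\leq C(1+s)$. Using $t\kappa'\geq0$, $\kappa^2\geq t^2-4|t|$ and $a^2-a\geq-1/4$, we also find
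$$
|\nabla S_a|^2-2S_{a+\gamma}\geq(a^2-a-\gamma)t^2+\tau^2\kappa^2+2s^2\geq\gamma t^2-4\tau^2|t|+2s^2 .
$$
Hence $\mathcal Lg_a\leq0$ outside some ball $B_R$. Choose $c>0$ with $cg_a\leq z$ in $B_{R+1}$, and let $\psi=(cg_a-z)^+\in L^2(\R^N)$. Testing with $\zeta^2\psi$, where $\zeta$ is a cut-off function, gives
$$
|\zeta\psi|_2^2\leq\langle\mathcal L(\zeta\psi),\zeta\psi\rangle\leq\e^2|\psi\nabla\zeta|_2^2 .
$$
Letting $\zeta\to1$ with $|\nabla\zeta|_\infty\to0$, we get $\psi=0$. This proves the claim.

It follows that every $a>0$ is admissible. With $a=1/4$, \eqref{picone} gives
$$
\int\big(\e^2|\nabla\phi|^2+(\tau V+2\e^{-2}S_{1/4}+C)\phi^2\big)\geq0 .
$$
Take $\phi=\zeta(x',t-T)e^{-\tau Ts/\e^2}$, where $\zeta\in C_0^\infty(B_1)$ equals $1$ near $0$, and let $T\to\infty$. Computing as in \eqref{coul}, now in the variable $x'$, the left side equals
$$
\big(\tau^2-2\tau^2+\tfrac14+o(1)\big)\,T^2\e^{-2}\,|\phi|_2^2 .
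$$
This is negative for large $T$, a contradiction.
\end{proof}

\end{document}
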